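# Gradient regularity for doubly nonlinear parabolic equations up to the Sobolev exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-negative weak solutions of $\partial_tu^q=\operatorname{div}A(x,t,Du)$ are known to have Hölder continuous gradient for $p-1<q<n(p-1)/(n-p)_+$. Under the same structure conditions, we prove this at both endpoints and slightly beyond them. For the $p$-Laplacian, also with coefficients, we prove it up to and including the Sobolev exponent $q=np/(n-p)-1$, which is sharp. Throughout these closed ranges, every positive power of the solution has Hölder continuous gradient. We also construct bounded solutions with unbounded gradient.

## 1. Introduction

Let $n\ge2$, $p>1$ and $q>0$. We consider
$$\partial_tu^q-\operatorname{div}A(x,t,Du)=0\quad\text{in }\Omega_T=\Omega\times(0,T).\tag{1.1}$$
A *solution* is a non-negative distributional solution in $C_{\rm loc}(0,T;L^{q+1}_{\rm loc})\cap L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc})$. The Carathéodory field $A$ is $C^1$ in $\xi\neq0$ and satisfies the conditions of Strunk [15]:
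$$|A|+|\xi||\partial_\xi A|\le L|\xi|^{p-1},\qquad \partial_\xi A\,\eta\cdot\eta\ge L^{-1}|\xi|^{p-2}|\eta|^2,\tag{1.2}$$
$$|A(x,t,\xi)-A(y,t,\xi)|\le K|x-y|^\alpha|\xi|^{p-1}.\tag{1.3}$$
The *prototype* is $A=|\xi|^{p-2}\xi$. Put
$$d=q+1-p,\qquad q_c=\frac{n(p-1)}{n-p},\qquad q_S=\frac{np}{n-p}-1,$$
with $q_c=q_S=\infty$ if $p\ge n$.

### Known results

- For $p-1<q<q_c$, Bögelein, Duzaar, Gianazza, Liao and Scheven [3, 4] proved that $Du$ is Hölder continuous for the prototype. Strunk [15] extended this to (1.2)–(1.3). The proofs use a time-insensitive Harnack inequality that fails at both endpoints.
- The authors of [3] recently treated the prototype with $q=p-1$ by Bernstein's method [5]. Other gradient bounds for the prototype are in [11, 14] and, for $p=2$, in [16].
- For $2<p<n$, Cassanello, Henriques, Kurki Schätzler and Liao [8] proved that $u$ itself is Hölder continuous at $q=q_c$. For every $q>q_c$ they found bounded discontinuous solutions of equations with measurable coefficients.

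### New results

Let $\mathcal F_L$ be the set of convex, positively $p$-homogeneous functions $F\in C^1(\mathbb R^n)$ with
$$F(\xi)\ge L^{-1}|\xi|^p,\qquad |DF(\xi)-DF(\eta)|\le L(|\xi|+|\eta|)^{p-2}|\xi-\eta|.$$
Part of our main theorem uses the following condition.

**(V)** For each $\varepsilon>0$, every point of $\Omega_T$ has a neighbourhood in which $|A(x,t,\xi)-\omega(t)DF(\xi)|\le\varepsilon|\xi|^{p-1}$, for some $F\in\mathcal F_L$ and some measurable $\omega$ with values in $[L^{-1},L]$.

After enlarging $L$, (V) holds for every field $a(x,t)|\xi|^{p-2}\xi$ satisfying (1.2)–(1.3), with $a$ merely measurable in $t$. It also holds for $(B\xi\cdot\xi)^{(p-2)/2}B\xi$ when $B(x,t)$ is continuous, symmetric and uniformly elliptic.

**Theorem 1.** *Assume (1.2)–(1.3). Let $\bar q=q_c$ in general, and $\bar q=q_S$ if (V) holds. For every $\lambda\in(0,1]$ there is $\varepsilon=\varepsilon(n,p,L,\lambda)>0$ with the following property. Let*
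$$p-1-\varepsilon<q<\bar q+\varepsilon,$$
*and let $u$ be a solution, assumed locally bounded if $q>q_S$. Then $u^\lambda$ and $D(u^\lambda)$ are locally Hölder continuous in $\Omega_T$, with an exponent depending only on $n,p,q,L,\alpha,\lambda$.*

The case $\lambda=1$ is the Hölder continuity of $Du$. For $p-1\le q\le\bar q$, every $\lambda$ is allowed. Theorem 11 gives scale-invariant estimates.

**Theorem 2.**

*(a) If $q<p-1$ and $\lambda<1-q/(p-1)$, the prototype has a continuous solution for which $u^\lambda$ is not locally Lipschitz in $x$.*

*(b) If $q>q_S$, the prototype has a solution that is not locally bounded. If also $\lambda<(p-1)(q-q_S)/n$, it has a continuous solution for which $u^\lambda$ is not locally Lipschitz in $x$.*

*(c) If $q>q_c$ and $q\ge5$, there are a field $A(t,\xi)$ satisfying (1.2) and a continuous solution whose gradient is not locally bounded.*

Part (a) and the unbounded solution in (b) are classical. Since $q_c\ge5$ when $p\ge6n/(n+5)$, the two theorems give three sharp statements.

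**Corollary 3.**

1. *Let $q\ge p-1$. All solutions of the prototype have locally Hölder continuous gradient if and only if $q\le q_S$.*
2. *All positive powers of all locally bounded solutions of the prototype have locally Hölder continuous gradient if and only if $p-1\le q\le q_S$.*
3. *Let $q\ge p-1$ and $6n/(n+5)\le p<n$. Gradient Hölder continuity holds for the whole class (1.2)–(1.3) if and only if $q\le q_c$.*

The number $\varepsilon$ comes from compactness and is not explicit. For bounded solutions of the prototype and $\lambda=1$, we do not locate the threshold between $q_S+\varepsilon$ and $q_S+n/(p-1)$.

### Method

We replace the Harnack inequality by the fact that a solution vanishes to infinite order, in the intrinsic geometry, at an extinction time. Beyond $q_c$ this rests on Proposition 8, a weighted local substitute for the Rayleigh quotient monotonicity known for the Dirichlet problem [2, 10, 14]. It involves no second derivatives. A weight $|x|^{-\beta}$ costs only $o(\beta)$ in the decay exponent, and this allows us to reach $q_S$. Decay near the zero set is then combined with Schauder estimates, as in [5]. A related stopping argument for $p=2$ appears in [16].

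## 2. Tools

Write $p'=p/(p-1)$, $Q(r,M)=B_r\times(-M^dr^p,0)$ and $Q_1=Q(1,1)$. By (1.2), the flux $\sigma=A(x,t,Du)$ satisfies
$$\partial_tu^q=\operatorname{div}\sigma,\qquad \sigma\cdot Du\ge\nu\big(|Du|^p+|\sigma|^{p'}\big)\tag{2.1}$$
with $\nu=\nu(p,L)>0$. This inequality implies $|\sigma|\le\nu^{1-p}|Du|^{p-1}$.

Let $\mathcal P(q)$ be the set of all pairs $(u,\sigma)$ satisfying (2.1) in $Q_1$, with $0\le u\le1$ and $Du\in L^p(B_r\times(-1,0))$ for all $r<1$.

The *$(r,M)$-rescaling* at $(x_0,t_0)$ is the pair $(u/M,(r/M)^{p-1}\sigma)$ evaluated at $(x_0+rx,t_0+M^dr^pt)$. It preserves (2.1), (1.2), and any inequality $|\sigma-DF(Du)|\le\varepsilon|Du|^{p-1}$ with $F\in\mathcal F_L$. It replaces $K$ by $Kr^\alpha$.

We use three known results.

**(T1) Chain rule** ([1, Lemma 1.5], [7, Lemma 4]; see [3] for time continuity). Suppose $\partial_tu^q=\operatorname{div}\sigma$ in $B\times(t_1,t_2)$, with $0\le u\in L^\infty(L^{q+1})\cap L^p(W^{1,p})$ and $\sigma\in L^{p'}$. Then $u\in C([t_1,t_2];L^{q+1}_{\rm loc}(B))$. Let $h$ be monotone and Lipschitz, let $\Psi'(s)=qs^{q-1}h(s)$, and let $\phi$ be Lipschitz and vanish near $\partial B$. Then $\int\Psi(u)\phi\,dx$ is absolutely continuous in $t$, and
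$$\frac d{dt}\int\Psi(u)\phi=\int\Psi(u)\partial_t\phi-\int\sigma\cdot D(h(u)\phi).$$

**(T2) Expansion of positivity** [3, Proposition 1.8]. Write $\mathsf C_\rho(y)=y+(-\rho,\rho)^n$. Let $q\ge p-1$, and let $u$ solve (1.1) for a Carathéodory field with $A\cdot\xi\ge c_0|\xi|^p$ and $|A|\le c_1|\xi|^{p-1}$. For $\vartheta\in(0,1)$ there are $\delta,\eta\in(0,1)$, depending only on $n,p,q,c_0,c_1,\vartheta$, such that
$$|\{u(\cdot,t)\ge M\}\cap\mathsf C_\rho(y)|\ge\vartheta|\mathsf C_\rho|$$
implies $u\ge\eta M$ on $\mathsf C_{2\rho}(y)\times(t+\frac12\delta M^d\rho^p,t+\delta M^d\rho^p]$. Here $\mathsf C_{8\rho}(y)\times(t,t+\delta M^d\rho^p]$ must lie in the domain.

**(T3) The case $q=1$.** Let $0\le v\le1$ solve $\partial_tv=\operatorname{div}A(x,t,Dv)$ in $B_r\times(-r,0)$. Under (1.2), $v$ is Hölder continuous in $B_{r/2}\times(-r/2,0)$ [9, Chapters III–IV]. Under (1.2)–(1.3), $Dv$ is bounded and Hölder continuous there ([15, Theorem 4.1]; see also [4, Theorem 1.1]). The bounds depend only on $r$ and the structural constants.

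Put $\Psi_k^\pm(u)=\pm q\int_k^us^{q-1}(s-k)_\pm\,ds$. If $\zeta\ge0$ vanishes near the parabolic boundary, then (T1), (2.1) and Young's inequality give
$$\sup_t\int\Psi_k^\pm(u)\zeta^p+\iint|D(u-k)_\pm|^p\zeta^p\le C\iint\Big((u-k)_\pm^p|D\zeta|^p+\Psi_k^\pm(u)|\partial_t\zeta^p|\Big).\tag{2.2}$$
For $m\ge1$ and $w$ vanishing on the lateral boundary, we have [9, Chapter I]
$$\iint|w|^{p(n+m)/n}\le C\Big(\sup_t\int|w|^m\Big)^{p/n}\iint|Dw|^p.\tag{2.3}$$
Finally, if $Y_{j+1}\le C^{j+1}Y_j^{1+p/n}$ and $Y_0$ is small enough, then $Y_j\to0$.

## 3. Four lemmas

In the first two proofs, $P_j$ are backward cylinders shrinking geometrically from an outer to an inner cylinder. The cutoff $\zeta_j$ equals $1$ on $P_{j+1}$, vanishes near the parabolic boundary of $P_j$, and has derivatives bounded by $C2^j$.

The first lemma is known for $q<q_S$ (see [3]), and at the endpoint when $q=1$ (see [6]).

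**Lemma 4.** *If $0<q\le q_S$, solutions are locally bounded.*

*Proof.* Let $s=\max(p,q+1)$ and $\ell=p(n+q+1)/n$. Then $u\in L^s_{\rm loc}$, and $s\le\ell$ because $q\le q_S$. For $k\ge1$ put
$$k_j=(2-2^{-j})k,\qquad Y_j=\iint_{P_j\cap\{u>k_j\}}u^s.$$
On $\{u>k_{j+1}\}$ we have $u-k_j\ge2^{-j-2}u$, and hence $\Psi^+_{k_j}(u)\ge c4^{-j}u^{q+1}$. By (2.2), the function $w=(u-k_{j+1})_+\zeta_{j+1}$ satisfies
$$\sup_t\int w^{q+1}+\iint|Dw|^p\le C^{j+1}Y_j.$$
On $P_{j+2}\cap\{u>k_{j+2}\}$ we have $u^s\le u^\ell\le C^{j+1}w^\ell$. So (2.3) gives $Y_{j+2}\le C^{j+1}Y_j^{1+p/n}$, with $C$ independent of $k$. Since $Y_0\to0$ as $k\to\infty$, we get $u\le2k$ in the inner cylinder for large $k$. ∎

**Lemma 5.** *Let $Q'=B_{r'}\times(-s',0)$ and $Q''=B_r\times(-s,0)$, with $r'<r\le1$ and $s'<s\le1$. Let $0<k\le\frac12$. There is $\varepsilon_0>0$, locally uniform in $q>0$, such that for $(u,\sigma)\in\mathcal P(q)$:*

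*(a) if $|\{u>k\}\cap Q''|\le\varepsilon_0$, then $u\le2k$ in $Q'$;*

*(b) if $|\{u<2k\}\cap Q''|\le\varepsilon_0$, then $u\ge k$ in $Q'$.*

*Proof.* In (a) take $k_j=(2-2^{-j})k$ and $w_j=(u-k_j)_+$. In (b) take $k_j=(1+2^{-j})k$ and $w_j=(u-k_j)_-$. Since $0\le u\le1$ and $k\le k_j\le1$, the quantity $\Psi^\pm_{k_j}(u)$ is comparable to $w_j^2$, with constants depending on $k$ and locally uniform in $q$.

Let $Y_j=|P_j\cap\{w_j>0\}|$ and $m=\max(2,p)$. By (2.2),
$$\sup_t\int(w_j\zeta_j)^m+\iint|D(w_j\zeta_j)|^p\le C^{j+1}Y_j.$$
On $P_{j+1}\cap\{w_{j+1}>0\}$ we have $w_j\zeta_j\ge2^{-j-1}k$. So (2.3) gives $Y_{j+1}\le C^{j+1}Y_j^{1+p/n}$. ∎

**Lemma 6.** *Let $(u_i,\sigma_i)\in\mathcal P(q_i)$ with $q_i\to q>0$. Along a subsequence, $u_i\to u$ a.e. for some $(u,\sigma)\in\mathcal P(q)$. If moreover $|\sigma_i-DF_i(Du_i)|\le\varepsilon_i|Du_i|^{p-1}$ with $F_i\in\mathcal F_L$ and $\varepsilon_i\to0$, then $\sigma=DF(Du)$ for some $F\in\mathcal F_L$.*

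*Proof.* By (T1) with $h(s)=s$, the sequences $Du_i$ and $\sigma_i$ are bounded in $L^p$ and $L^{p'}$ on $B_r\times(-1,0)$, for each $r<1$. Hence the spatial mollifications of $u_i^{q_i}$ approximate $u_i^{q_i}$ in $L^1_{\rm loc}$, uniformly in $i$. For a fixed mollifier they are equicontinuous, by the equation. Along a subsequence, therefore, $u_i\to u$ a.e., $Du_i\rightharpoonup Du$ and $\sigma_i\rightharpoonup\sigma$. In particular $\partial_tu^q=\operatorname{div}\sigma$.

For $\phi\in C_c^\infty(Q_1)$, apply (T1) to $u_i$ and to $u$:
$$\iint\phi\,\sigma_i\cdot Du_i=\iint\Big(\frac{q_i}{q_i+1}u_i^{q_i+1}\partial_t\phi-u_i\sigma_i\cdot D\phi\Big)\longrightarrow\iint\phi\,\sigma\cdot Du.$$
Weak lower semicontinuity now gives the inequality in (2.1).

For the last claim we use Minty's argument. By Arzelà–Ascoli, we may assume $F_i\to F\in\mathcal F_L$ in $C^1_{\rm loc}$. For each fixed $\xi$, convexity gives
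$$(\sigma_i-DF_i(\xi))\cdot(Du_i-\xi)\ge-\varepsilon_i|Du_i|^{p-1}|Du_i-\xi|.$$
In the limit, almost everywhere, $(\sigma-DF(\xi))\cdot(Du-\xi)\ge0$ for all $\xi$. Letting $\xi$ approach $Du$ from every direction gives $\sigma=DF(Du)$. ∎

**Lemma 7.** *Let $q\ge p-1$, $(u,\sigma)\in\mathcal P(q)$ and $R_0=1/(10\sqrt n)$. If $u(\cdot,0)\not\equiv0$ in $\mathsf C_{R_0}(0)$, then $u\ge c$ on $B_c\times(-c,0)$ for some $c>0$.*

*Proof.* Where $Du\ne0$, put $e=Du/|Du|$, $w=\sigma/|Du|^{p-1}$ and
$$\tilde A(x,t,\xi)=|\xi|^{p-2}\big((w\cdot e)\xi+(e\cdot\xi)w-(w\cdot\xi)e\big).$$
Elsewhere put $\tilde A=|\xi|^{p-2}\xi$. Then $\tilde A(x,t,Du)=\sigma$, and $\tilde A$ satisfies the hypotheses of (T2).

By time continuity there are $M,\vartheta,\tau_0\in(0,1)$ such that $\{u(\cdot,t)\ge M\}$ has density at least $\vartheta$ in $\mathsf C_{R_0}(0)$ for all $t\in[-\tau_0,0]$. Since $p>1$, we can choose $N\in\mathbb N$ so that $\rho=R_0/N$ satisfies $N\rho^p<\tau_0/2$. Set $\ell=\sum_{i=0}^{N-1}\delta(\eta^iM)^d\rho^p<\tau_0/2$.

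Fix $t\in(-\tau_0,-\ell)$. The density is at least $\vartheta$ in one of the $N^n$ subcubes $\mathsf C_\rho(y)$. Apply (T2) successively at the centres $(1-i/N)y$, for $0\le i<N$. This gives $u(\cdot,t+\ell)\ge\eta^NM$ in $\mathsf C_\rho(0)$. Since $t$ was arbitrary, the claim follows. ∎

## 4. Vanishing at an extinction time

**Proposition 8.** *Let $p<n$, $q>p-1$ and $m=\min(p,2)$. Let $(u,\sigma)\in\mathcal P(q)$, with $\sigma=DF(Du)$ for some $F\in\mathcal F_L$ and $u(\cdot,0)=0$. There is $C_0$ such that, for all sufficiently small $\beta>0$,*
$$\int_{B_r}u^{q+1}(x,-\tau)\,dx\le C_\beta\,r^\beta\,\tau^{\frac{q+1}d-C_0\beta^m}\qquad(0<r\le\tfrac12,\ 0<\tau\le1).$$

*Proof.* All constants below are independent of $r$. Fix $\zeta\in C_c^\infty(B_1;[0,1])$ with $\zeta=1$ on $B_{1/2}$. Put
$$\phi=\zeta^{p(q+1)/d}(|x|+r)^{-\beta},\qquad V=u\,D\phi/\phi\quad\text{on }\{\phi>0\},$$
so that $D(u\phi)=(Du+V)\phi$. At time $t=-\tau$ define
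$$H(\tau)=\int u^{q+1}\phi,\qquad E(\tau)=p\int F(Du)\phi,\qquad N(\tau)^p=p\int F(Du+V)\phi,$$
and let $I(\tau)=\int_0^\tau E^{1/p'}$. Since $\phi\ge(2r)^{-\beta}$ on $B_r$, it suffices to bound $H$.

*Step 1: a two-time inequality.* Convexity and homogeneity give $DF(\xi)\cdot\eta\le F(\eta)+(p-1)F(\xi)$. Optimizing over positive multiples of $\eta$ gives
$$DF(\xi)\cdot\eta\le(pF(\xi))^{1/p'}(pF(\eta))^{1/p}.$$
Test the equation on $(-\tau,0)$ with the time-independent function $u(\cdot,-\tau)\phi$. Since $u(\cdot,0)=0$, Hölder's inequality gives, for a.e. $\tau$,
$$H(\tau)=\int_{-\tau}^0\!\int\sigma(x,t)\cdot(Du+V)(x,-\tau)\,\phi\,dx\,dt\le I(\tau)N(\tau).\tag{4.1}$$

*Step 2: the cost of the weight.* We have $|V|\le\beta u/|x|+Cu/\zeta$. Hardy's inequality for $u\phi^{1/p}$ gives
$$\int u^p|x|^{-p}\phi\le CE+C\int|V|^p\phi.$$
The choice of the power of $\zeta$ and Hölder's inequality give $\int u^p\zeta^{-p}\phi\le CH^{p/(q+1)}$. For small $\beta$ we can absorb, and obtain
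$$\int|V|^p\phi\le C\beta^pE+CH^{p/(q+1)}.\tag{4.2}$$
The definition of $\mathcal F_L$ gives
$$F(\xi+\eta)-F(\xi)-DF(\xi)\cdot\eta\le C(|\xi|+|\eta|)^{p-m}|\eta|^m\le C\big(\beta^m|\xi|^p+\beta^{m-p}|\eta|^p\big).$$
For the last inequality, distinguish whether $|\eta|\le\beta|\xi|$ or not. Together with (4.2), this yields
$$\int\sigma\cdot V\phi\ge\frac{N^p-E}p-C\beta^mE-C_\beta H^{p/(q+1)}.$$
By (T1), $H'=\frac{q+1}q\big(E+\int\sigma\cdot V\phi\big)$. Hence, with $e=C\beta^m\le\frac12$ and a suitable $C_\beta$, the function
$$Y(\tau)=H(\tau)+C_\beta\int_0^\tau H^{p/(q+1)}$$
satisfies
$$Y'\ge\frac{q+1}q(1-e)\Big(\frac{N^p}p+\frac E{p'}\Big)\ge\frac{q+1}q(1-e)NI'.\tag{4.3}$$
In particular $Y$ is non-decreasing. Since $Y(0)=0$, also $\int_0^\tau E\le CY$, and so
$$I^p\le C\tau Y^{p-1}.\tag{4.4}$$

*Step 3: integration.* From now on constants may depend on $\beta$. Put
$$\kappa=\frac{q+1}q(1-e)^2,\qquad\frac1b=\frac p\kappa-p+1,\qquad U=Y^{1/b}.$$
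For $e=0$ this would give $b=(q+1)/d$. Thus $\frac{q+1}d-C_0\beta^m\le b\le\frac{q+1}d$, with $C_0$ independent of $\beta$.

We have $Y-H\le C_\beta\tau Y^{p/(q+1)}$ and $\tau^b\ge\tau^{(q+1)/d}$. So there is $\Lambda>0$ such that $U(\tau)\ge\Lambda\tau$ implies $H\ge(1-e)Y$.

Consider an interval $[\tau_1,\tau_2]\subset(0,1]$ on which $U\ge\Lambda\tau$. There (4.1) gives $I>0$ and $N\ge(1-e)Y/I$. By (4.3), $Y'/Y\ge\kappa I'/I$, so
$$Z=Y^{p/\kappa}/I^p\quad\text{is non-decreasing on }[\tau_1,\tau_2].$$
The first inequality in (4.3) gives $Y'\ge c(Y/I)^p$, that is, $U'\ge cZ$. By (4.4), $Z\ge cU/\tau$. Writing $S=U(\tau_1)/\tau_1$, we obtain $U'\ge c_*S$ for some $c_*\in(0,1]$. Hence
$$U(\tau)\ge c_*S\tau\quad\text{on }[\tau_1,\tau_2].$$

Now let $\tau_1\in(0,1]$ be arbitrary. If $c_*S>\Lambda$, the last inequality and continuity show that the interval extends to $\tau_2=1$. Then $c_*S\le U(1)$, which is bounded because $H\le\int_{B_1}|x|^{-\beta}$. In either case $S\le C$. Therefore $H\le Y\le C\tau^b$. ∎

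**Proposition 9.** *Let $(u,\sigma)\in\mathcal P(q)$ with $u(\cdot,0)=0$. Assume either that $p-1\le q\le q_c$, or that $q_c<q\le q_S$ and $\sigma=DF(Du)$ with $F\in\mathcal F_L$. Then for each $\gamma\ge1$ there is $r_0\in(0,1)$ such that*
$$u\le M_j\ \text{ in }Q(r_j,M_j),\qquad r_j=2^{-j}r_0,\quad M_j=2^{-j\gamma},\quad j\ge0.\tag{4.5}$$

*Proof.* It suffices to prove
$$\lim_{r\to0}\ \sup_{r^\gamma\le M\le1}\ \frac1{|Q(r,M)|}\iint_{Q(r,M)}(u/M)^q=0.\tag{4.6}$$
Indeed, $M_j\ge r_j^\gamma$. If (4.5) holds for $j$, apply Lemma 5(a) to the $(r_j,M_j)$-rescaling, with $k=2^{-\gamma-1}$, $Q''=Q_1$ and $Q'=Q(\frac12,2^{-\gamma})$. For small $r_0$, its hypothesis follows from (4.6), uniformly in $j$. This gives (4.5) for $j+1$.

*Case $q_c<q\le q_S$.* Here $p(q+1)/d\ge n$. By Proposition 8, the mean of $(u/M)^{q+1}$ over $Q(r,M)$ is at most
$$C\,r^{\beta-n+p(q+1)/d}(M^dr^p)^{-C_0\beta^m}\le C\,r^{\beta-C_0(\gamma d+p)\beta^m}.$$
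Since $m>1$, the exponent is positive for small $\beta$. This proves (4.6).

In the remaining cases we test with a negative power, as in the proof of integral Harnack inequalities [3, 9]. Let $0<a\le p-1$, $\delta>0$ and $\Psi_\delta(u)=q\int_0^us^{q-1}(s+\delta)^{-a}ds$. Use (T1) on $(-\tau,0)$ with $h(s)=(s+\delta)^{-a}$ and $\phi=\zeta(x)^p$. The term at $t=0$ vanishes, so Young's inequality gives
$$\int\Psi_\delta(u(\cdot,-\tau))\zeta^p+\iint|\sigma|^{p'}(u+\delta)^{-1-a}\zeta^p\le C\iint(u+\delta)^{p-1-a}|D\zeta|^p.\tag{4.7}$$

*Case $q=p-1$.* Take $a=p-1$. The right side of (4.7) is independent of $\delta$, while $\Psi_\delta(s)\uparrow\infty$ as $\delta\downarrow0$ for every $s>0$. Hence $u\equiv0$.

*Case $p-1<q\le q_c$.* Choose $a$ with $(1+a)(p-1)\le q$. Fix $\tau=M^dr^p$ and put
$$\mu(\rho)=\frac1\tau\int_{-\tau}^0\!\int_{B_\rho}u^q,\qquad y(\rho)=\rho^{-n}(\rho^p/\tau)^{q/d}\mu(\rho).$$
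For $\rho\le\frac12$, let $\zeta$ be a standard cutoff between $B_\rho$ and $B_{2\rho}$. Test the equation with $\zeta^p$, and use Hölder's inequality and (4.7):
$$\mu(\rho)\le p\iint|\sigma|\zeta^{p-1}|D\zeta|\le C\Big(\iint(u+\delta)^{p-1-a}|D\zeta|^p\Big)^{\frac1{p'}}\Big(\iint(u+\delta)^{(1+a)(p-1)}|D\zeta|^p\Big)^{\frac1p}.$$
Apply Jensen's inequality on $(B_{2\rho}\setminus B_\rho)\times(-\tau,0)$ and let $\delta\to0$. This gives
$$\mu(\rho)\le C\tau\rho^{n-p}\big(\rho^{-n}(\mu(2\rho)-\mu(\rho))\big)^{(p-1)/q}.$$
With $s=q/(p-1)>1$, this reads $c\,y(\rho)^s\le2^{n-pq/d}y(2\rho)-y(\rho)$. Since $q\le q_c$ means $n\le pq/d$, we get
$$y(2\rho)\ge y(\rho)+c\,y(\rho)^s.$$

Suppose $y(r)\ge\varepsilon_1>0$. After $i_0(\varepsilon_1)$ doublings, $\tilde y=c^{1/(s-1)}y$ is at least $2$. Also $\tilde y(2\rho)\ge\tilde y(\rho)^s$. For small $r$ and $i=\lfloor\log_2(1/r)\rfloor$, it follows that
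$$2^{s^{i-i_0}}\le\tilde y(2^ir)\le C\tau^{-q/d}\le Cr^{-\gamma q-pq/d}\le C^{i+1}.$$
This is impossible when $r$ is small. As $y(r)$ is $|B_1|$ times the mean in (4.6), the proof is complete. ∎

## 5. Proof of Theorem 1

Fix a finite $q_0$ with $p-1\le q_0\le q_S$. Fix $\lambda\in(0,1]$ and put $\theta=\lambda/2$.

**Proposition 10.** *There is $\varepsilon=\varepsilon(n,p,q_0,L,\lambda)$, with $0<\varepsilon<\frac12\min(1,q_0,p\theta)$, such that the following holds. Let $|q-q_0|\le\varepsilon$ and $(u,\sigma)\in\mathcal P(q)$. If $q_0>q_c$, assume also*
$$|\sigma-DF(Du)|\le\varepsilon|Du|^{p-1}\quad\text{for some }F\in\mathcal F_L.\tag{5.1}$$
*Then at least one of the following holds:*

*(i) $u\ge\varepsilon$ in $B_\varepsilon\times(-\varepsilon,0)$;*

*(ii) $u\le\delta$ in $Q(\delta^\theta,\delta)$ for some $\delta\in[\varepsilon,\frac12]$.*

*Proof.* Otherwise there are counterexamples $(u_i,\sigma_i)\in\mathcal P(q_i)$ with $\varepsilon_i\to0$. Let $(u,\sigma)\in\mathcal P(q_0)$ be a limit given by Lemma 6. Write $d_i=q_i+1-p$ and $d_0=q_0+1-p$.

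Suppose $u(\cdot,0)\not\equiv0$ in $\mathsf C_{R_0}(0)$. Lemma 7, convergence in measure and Lemma 5(b) give a positive lower bound for $u_i$, independent of large $i$, on a fixed backward cylinder at the origin. So (i) holds for large $i$, a contradiction.

Suppose instead that $u(\cdot,0)=0$ in $\mathsf C_{R_0}(0)$. Proposition 9, applied to the $(R_0,1)$-rescaling, gives (4.5) with $\gamma=2/\theta$ and some $r_0>0$. Put $\delta=4M_j$, so that $\delta^\theta=4^\theta2^{-2j}=o(r_j)$. Fix $j$ so large that
$$\delta\le\tfrac12,\qquad\delta^\theta<\tfrac12r_j,\qquad\delta^{d_0+p\theta}<\tfrac12M_j^{d_0}r_j^p.$$
The measure of $\{u_i>2M_j\}$ in $B_{r_j}\times(-M_j^{d_0}r_j^p,0)$ tends to zero. By Lemma 5(a), $u_i\le\delta$ in $B_{r_j/2}\times(-\frac12M_j^{d_0}r_j^p,0)$ for large $i$. Since $d_i\to d_0$, (ii) holds for large $i$, again a contradiction. ∎

**Theorem 11.** *Let $\varepsilon$ be as above and $|q-q_0|\le\varepsilon$. Let $0\le u\le M$ solve (1.1)–(1.3) in $B_{2R}\times(-2M^dR^p,0)$, with $KR^\alpha\le1$. If $q_0>q_c$, assume (5.1). Then in $Q(R,M)$ we have $|D(u^\lambda)|\le CM^\lambda/R$ and*
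$$|u^\lambda(z_1)-u^\lambda(z_0)|+R\,|D(u^\lambda)(z_1)-D(u^\lambda)(z_0)|\le CM^\lambda\Big(\frac{|x_1-x_0|}R+\frac{|t_1-t_0|}{M^dR^p}\Big)^{\alpha_1},$$
*where $z_i=(x_i,t_i)$. The constants $C$ and $\alpha_1>0$ depend only on $n,p,q_0,L,\alpha,\lambda$.*

*Proof.* By rescaling, assume $M=R=1$ and $K\le1$. Let $\mathcal L\subset Q_1$ be the set of common Lebesgue points of $u$ and $Du$. On $\mathcal L$ put $G=\lambda u^{\lambda-1}Du$ where $u>0$, and $G=0$ where $u=0$. Let $W=(u^\lambda,G)$.

*Step 1: stopping.* Fix $z_0\in\mathcal L$. The cylinders $\mathcal Q_k=z_0+Q(k^\theta,k)$ increase with $k$, because $d+p\theta>0$. Start with $k_0=1$. Given $u\le k_j$ in $\mathcal Q_{k_j}$, apply Proposition 10 to the $(k_j^\theta,k_j)$-rescaling at $z_0$.

If (i) holds, stop and set $k_*=k_j$. Otherwise set $k_{j+1}=\delta k_j$, so that $u\le k_{j+1}$ in $\mathcal Q_{k_{j+1}}$. If the process never stops, set $k_*=0$. Since $k_{j+1}\ge\varepsilon k_j$,
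$$u\le k/\varepsilon\quad\text{in }\mathcal L\cap\overline{\mathcal Q_k},\qquad k_*<k\le1.\tag{5.2}$$
In particular, $W(z_0)=0$ if $k_*=0$.

*Step 2: the stopping scale.* Let $k_*>0$. The rescaled solution $\tilde u$ takes values in $[\varepsilon,1]$ on $B_\varepsilon\times(-\varepsilon,0)$. If $\tilde A$ is the rescaled field, then $v=\tilde u^q$ solves
$$\partial_tv=\operatorname{div}\tilde A(x,t,a(x,t)Dv),\qquad a=q^{-1}v^{(1-q)/q}.$$
The field $\tilde A(x,t,a\xi)$ satisfies (1.2) with controlled constants. By (T3), $v$ and hence $a$ are Hölder continuous in $B_{\varepsilon/2}\times(-\varepsilon/2,0)$. The field therefore satisfies (1.3) there, with a controlled exponent and constant. By (T3) again, $v$ and $Dv$ have bounded $C^{\alpha_0}$ norms in $B_{\varepsilon/4}\times(-\varepsilon/4,0)$, for some $\alpha_0>0$.

Put $\Gamma=q_0+2\ge\max(\theta,d+p\theta)$. For $z_1\in\mathcal L$ with $t_1\le t_0$, write $h=|x_1-x_0|+|t_1-t_0|$. Scaling back and using $\lambda-\theta=\theta$, we obtain
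$$|W(z_1)-W(z_0)|\le Ck_*^\theta\,(h/k_*^\Gamma)^{\alpha_0}\qquad\text{if }h\le\varepsilon k_*^\Gamma/4.\tag{5.3}$$
We also obtain $|W(z_0)|\le Ck_*^\theta$ and $u(z_0)\ge\varepsilon k_*$. Since $z_0$ was arbitrary,
$$|W|\le Cu^\theta\quad\text{on }\mathcal L.\tag{5.4}$$

*Step 3: Hölder continuity.* By (5.4), it suffices to consider $0<h\le\varepsilon/4$. Put $k=(4h/\varepsilon)^{1/\Gamma}$ and $\alpha_1=\min(\alpha_0,\theta/\Gamma)$.

If $k\le k_*$, then (5.3) gives $|W(z_1)-W(z_0)|\le Ch^{\alpha_1}$. If $k>k_*$, then both points lie in $\overline{\mathcal Q_k}$. In that case (5.2) and (5.4) give
$$|W(z_0)|+|W(z_1)|\le Ck^\theta\le Ch^{\alpha_1}.$$

Thus $W$ has a Hölder continuous representative. Finally, $D(\max(u,s)^\lambda)=G\mathbf 1_{\{u>s\}}$ for $s>0$. Letting $s\downarrow0$ shows that $G=D(u^\lambda)$. ∎

*Proof of Theorem 1.* The solution is locally bounded, by Lemma 4 or by assumption. Take $q_0=q$ if $p-1\le q\le\bar q$. Otherwise take the nearest endpoint of this interval. If $q_0\le q_c$, apply Theorem 11 on small cylinders.

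If $q_0>q_c$, use (V) and the bi-Lipschitz change of time $s=\int^t\omega$. The new field $A/\omega$ satisfies (1.2)–(1.3) with constants $L^2$ and $LK$. It satisfies (5.1) in a small enough neighbourhood of the given point. So Theorem 11 applies again. ∎

## 6. Proof of Theorem 2

For (a), take the travelling wave $u=c(t-x_1)_+^{(p-1)/(p-1-q)}$ with the appropriate $c>0$.

For the first claim of (b), take $u=c((-t)_+/|x|^p)^{1/d}$ with $c^d=\frac dq(\frac pd)^{p-1}(n-\frac{pq}d)$. Both $u^{q+1}$ and $|Du|^p$ behave like $|x|^{-p(q+1)/d}$, which is locally integrable exactly when $q>q_S$.

### Self-similar solutions

The remaining examples have the self-similar form studied for $p=2$ in [12, 13]. Let $\gamma>0$. Let $g\in C^1(0,\infty)$ be a positive multiple of $s^{1/(p-1)}$ near $0$, with $g(s)$ and $sg'(s)$ both comparable to $s^{1/(p-1)}$ on $(0,\infty)$. Consider
$$f'=-g(\Phi),\qquad(r^{n-1}\Phi)'=r^{n-1}f_+^{q-1}(\gamma f-rf'),\qquad f(0)=1,\quad\Phi(0)=0.\tag{6.1}$$
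A unique local solution is obtained by the contraction principle for $\Phi/r$ near the constant $\gamma/n$.

Suppose the solution exists on $[0,\infty)$ with $f>0$. For $t<0$ define
$$R(t)=\Big(\frac{\gamma d+p}q|t|\Big)^{\frac1{\gamma d+p}},\qquad u=R^\gamma f(|x|/R),\qquad A(t,\xi)=R^{(\gamma-1)(p-1)}g^{-1}(R^{1-\gamma}|\xi|)\frac\xi{|\xi|}.$$
For $t\ge0$ put $u=0$ and $A=|\xi|^{p-2}\xi$. This field satisfies (1.2), and it is the prototype if $g(s)=s^{1/(p-1)}$.

Substitution shows that $u$ solves (1.1) for $t<0$. As $t\uparrow0$, $u\to0$ uniformly, and the energy estimate bounds $Du$ locally in $L^p$ up to $t=0$. Hence $u$ is a continuous solution across $t=0$. On $|x|=R(t)$ we have $|D(u^\lambda)|=cR^{\gamma\lambda-1}$ with $c>0$. This is unbounded if $\gamma\lambda<1$.

It remains to find positive profiles. Put $X=-rf'/f$ and $Z=\gamma rf^q/\Phi$, and let a dot denote $r\,d/dr$. While $\Phi$ lies in an interval where $g$ is a multiple of $s^{1/(p-1)}$, (6.1) gives
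$$\begin{aligned}\dot X&=X\Big(X-\frac n{q_c}+\frac{Z(1+X/\gamma)}{p-1}\Big),\\ \dot Z&=Z\big(n-qX-Z(1+X/\gamma)\big),\\ \dot\Phi&=\Phi\big(Z(1+X/\gamma)-n+1\big).\end{aligned}\tag{6.2}$$

### Proof of (b)

Take $g(s)=s^{1/(p-1)}$ and choose $\gamma$ with $\frac n{(p-1)(q-q_S)}<\gamma<\frac1\lambda$. As $r\to0$, $(X,Z)\to(0,n)$. By (6.2), the function $P=Z+q_cX-n$ satisfies
$$\dot P=(X-Z)P+XZ\Big(q_S-q-\frac Z\gamma+\frac{q_cX}{\gamma(p-1)}\Big).$$
As long as $q_cX\le n$, the last bracket is negative. So, for a fixed small $r_1$, the function $P\exp\int_{r_1}^r(Z-X)\frac{ds}s$ is non-increasing. It tends to $0$ as $r\to0$.

Hence $P\le0$, which gives $q_cX\le n-Z<n$. Thus $X$ and $Z$ stay bounded. The solution is therefore global, with $f>0$. ∎

### Proof of (c)

*Step 1: choice of $\gamma$.* Let
$$J(q)=q\int_0^1s^{q-1}(1-s/2)^n\,ds.$$
This is the mean of $\min(1,2-|x|)^q$ over $B_2$, so $(1+n/q)J(q)$ decreases in $q$. At $q=5$, the latter equals $29/60$ for $n=2$ and $93/280$ for $n=3$. For $n\ge4$, extending the integral to $(0,2)$ bounds it by $768/((n+1)(n+2)(n+3)(n+4))$. All these numbers are below $\frac12$. So we can fix $\gamma\in(0,1)$ with
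$$(\gamma+n/q)J(q)<\gamma/2.\tag{6.3}$$

Let $\Phi_*=\gamma/n$. Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. We use
$$g(s)=\mu\,\chi\big((s-\Phi_*)/\delta\big)+\delta s^{1/(p-1)},$$
where $\delta>0$ is small and $\mu\ge1$ is a shooting parameter. For now $f$ may become negative. Integrating (6.1) by parts gives
$$r^{n-1}\Phi=\Big(\gamma+\frac nq\Big)\int_0^rs^{n-1}f_+^q\,ds-\frac{r^nf_+^q}q.\tag{6.4}$$
Since also $r^{n-1}\Phi$ is non-decreasing, we have $0<\Phi\le Cr$. So the solution is global and depends continuously on $\mu$.

*Step 2: the limit profile.* Let $f_0=\min(1,1-\mu(r-1))$, and define $\Phi_0$ from $f_0$ by (6.4). The function $\mathcal D=r^{n-1}(\Phi_0-\Phi_*)$ vanishes at $r=1$. For $r>1$,
$$r^{2-n}\mathcal D'=r(f_0)_+^{q-1}(\gamma f_0+\mu r)-(n-1)\Phi_*.$$
The first term on the right is strictly log-concave on $[1,1+1/\mu)$. It exceeds $(n-1)\Phi_*$ at $r=1$ and vanishes for $r\ge1+1/\mu$. So $\mathcal D'$ changes sign exactly once. Hence $\mathcal D$ has a unique zero $\rho(\mu)>1$, and $\Phi_0'(\rho(\mu))<0$.

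For $\mu=1$, (6.3) says $\mathcal D(2)<0$, so $f_0(\rho(1))>0$. As $\mu\to\infty$, $\mathcal D(1+1/\mu)\to1/q$. So we can fix $\mu_1>1$ with $f_0(\rho(\mu_1))<0$.

*Step 3: small $\delta$.* The following estimates are uniform in $\mu\in[1,\mu_1]$.

Until $\Phi$ first reaches $\Phi_*$ we have $f=1-O(\delta)$, so this happens at $r=1+O(\delta)$. Near that point, $\Phi'\ge\gamma f^q-(n-1)\Phi/r\ge\gamma/(2n)$. So $\Phi$ crosses the layer $[\Phi_*,\Phi_*+\delta]$ within distance $O(\delta)$.

While $\Phi$ stays above the layer, $f'=-\mu+O(\delta)$, and therefore $(f,\Phi)=(f_0,\Phi_0)+O(\delta)$. Thus $\Phi$ returns to the layer at $\rho(\mu)+O(\delta)$. Near that point, $-f'\le\mu+O(\delta)$ implies $\Phi'\le\frac12\Phi_0'(\rho(\mu))<0$.

Consequently $\Phi$ first returns to $\Phi_*$ transversally, at a radius $\rho_\delta(\mu)=\rho(\mu)+O(\delta)$ that is continuous in $\mu$. Moreover,
$$f(\rho_\delta(\mu))=f_0(\rho(\mu))+O(\delta).$$

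*Step 4: shooting.* Since $q>q_c$, we can choose $n/q<X_1<n/q_c<X_2$. For a small $Z_0>0$, consider the box $[X_1,X_2]\times(0,Z_0]$. By (6.2), in this box:

- $\dot Z<0$ and $\dot\Phi<0$;
- $\dot X<0$ on the side $X=X_1$;
- $\dot X>0$ on the side $X=X_2$.

At $r=\rho_\delta(\mu)$ we have $X=\delta\rho_\delta\Phi_*^{1/(p-1)}/f$. This is $O(\delta)$ for $\mu=1$. It tends to $+\infty$ as $\mu$ increases to the first zero of $\mu\mapsto f(\rho_\delta(\mu))$, which exists by Steps 2 and 3. So there is a closed interval of parameters $\mu$ on which this value of $X$ lies in $[X_1,X_2]$ and runs from $X_1$ to $X_2$. On that interval $f(\rho_\delta)=O(\delta)$, so $Z(\rho_\delta)=O(\delta^q)<Z_0$ for small $\delta$.

While an orbit stays in the box, $\Phi\le\Phi_*$, so (6.2) remains valid. The parameters whose orbits exit through $X=X_1$ and those whose orbits exit through $X=X_2$ form two disjoint, non-empty, relatively open sets. By connectedness, some orbit never exits. Along it $X$ is bounded, so $f>0$ on $[0,\infty)$. Since $\gamma<1$, the corresponding solution has unbounded gradient. ∎
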